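\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ALG}{\mathit{ALG}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\Top}{\operatorname{top}}

\begin{document}
\title{A Short and Tight Analysis of Online Matching\\ with Decomposable Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider online matching with free disposal in a complete bipartite graph whose edge
weights are products: machines have speeds, jobs have sizes and arrive one at a time, and
each machine earns its speed times the size of its largest job. Charikar, Henzinger and
Nguy\~{\^{e}}n showed that a randomized doubling algorithm is $0.5664$-competitive for this
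problem. Their proof tracks the speeds in an optimal assignment and determines the worst
sequence of jobs.

We give a short proof of their theorem that does neither. A counting argument reduces the
problem to two inequalities about one machine. The first is immediate, and the second follows
from a telescoping sum and $\ln z\le z-1$. We obtain exactly their expression for the
competitive ratio, for every base $c>1$ of the algorithm rather than only for $c\ge e$.
We also show that the expression is tight for every $c$.
\end{abstract}

\section{Introduction}

Online bipartite matching is a basic model for allocating requests to resources without
knowledge of the future. One side of a graph is given, the other side is revealed vertex by
vertex, and each new vertex must be assigned on arrival. Karp, Vazirani and
Vazirani~\cite{KVV90} proved that the best competitive ratio for unweighted graphs is $1-1/e$.
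Aggarwal et al.~\cite{AGKM11} reached the same ratio when the offline vertices carry weights.

With weights on the edges, a positive ratio requires some way to recover from early decisions.
In the \emph{free disposal} model of Feldman et al.~\cite{FKMMP09}, motivated by display
advertising, an offline vertex may be used repeatedly and is paid for its heaviest edge. The
greedy algorithm has ratio $1/2$ in this model, and for years nothing better was known.

Charikar, Henzinger and Nguy\~{\^{e}}n~\cite{CHN14} passed $1/2$ for complete graphs with
\emph{decomposable} weights, where the weight of an edge is the speed of a machine times the
size of a job. Their algorithm takes a few lines to state, but its analysis takes four lemmas
and seven claims. This leads to the question we address:
\emph{does the algorithm have an analysis as simple as its description?}

\subsection{Our results}

We give a self-contained proof of the main theorem of~\cite{CHN14} (Theorem~3 of the arXiv
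version), with the same algorithm and the same ratio (Section~\ref{sec:alg}). Two observations
replace the difficult parts of the original argument.

The first concerns the $k$ largest jobs. Depending only on the input, the fastest machine
either always takes \emph{at least} one of them or always takes \emph{at most} one of them.
In the first case we charge the machine for everything it takes, and in the second for a
single job. This replaces the speed profile of~\cite{CHN14} and the three-parameter
optimization for step profiles (Lemma~7 there), which is where $c\ge e$ was used.

The second is that the expected size a machine accepts in one step is at most $c/(c-1)$ times
the increase in the largest size seen so far. These increases telescope. This replaces the
insertion, deletion and perturbation arguments that identify the worst job sequence
(Claims~10--13 there).

Several ingredients are retained from~\cite{CHN14}: the induction that removes the fastest
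machine, the idea of reducing to speeds $0$ and $1$, the job we call the pivot (their $u_0$),
and the lower bound that it gives on the profit of a machine.

Our proof works for all $c>1$. In Section~\ref{sec:tight}, which is not needed for the
guarantee, we give matching instances and so determine the competitive ratio of the algorithm
exactly.

\subsection{Related work}

Birnbaum and Mathieu~\cite{BM08} and Devanur, Jain and Kleinberg~\cite{DJK13} gave simple
analyses of the algorithm of~\cite{KVV90}. For the algorithm studied here, we know of no
analysis other than the original one.

For general edge weights, Fahrbach et al.~\cite{FHTZ22} obtained the ratio $0.5086$ using
online correlated selection. Gao et al.~\cite{GHH21} improved it to $0.519$, and Blanc and
Charikar~\cite{BC21} to $0.5368$. Recent preprints by Farhadi and Hajiaghayi~\cite{FH26} and by
Huang et al.~\cite{HPYZ26} reach $0.556$, through primal-dual analyses of correlated rounding
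with computer-verified numerical steps. Another version of~\cite{FH26} announces $0.6$, which
exceeds the constant considered here. These results concern different algorithms, and we use
none of them.

Randomly shifted geometric thresholds are a standard tool. They are used, for example, by
Ashwinkumar and Kleinberg~\cite{AK09} for the buyback problem and by Epstein et
al.~\cite{ELSW12} for preemptive matching. Our Lemma~\ref{lem:max} is the usual computation of
the rounding loss, as in~\cite{AK09}. That paper also bounds cancelled bids by a geometric
series when the bids are powers of a common base. The telescoping step of
Lemma~\ref{lem:total} is an analogue, in expectation, for arbitrary sizes.

\subsection{Notation and preliminaries}

There are $n$ machines with speeds $s_1\ge\dots\ge s_n\ge0$, and we set $s_{n+1}=0$. A finite
sequence $S$ of jobs with positive sizes is fixed in advance and revealed online. We use the
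same letter for a job and its size. Let $A_i$ be the largest size assigned to machine $i$, or
$0$ if it has no job. The algorithm earns $\ALG=\sum_i s_iA_i$, and $\OPT$ is the largest value
of an offline assignment. A ratio $\alpha$ is achieved if $\E[\ALG]\ge\alpha\,\OPT$ on all
instances. We write $\Top_k(S)$ for the largest total size of at most $k$ jobs of $S$.

\section{Randomized algorithm}\label{sec:alg}

The algorithm of~\cite{CHN14} has a parameter $c>1$. Each machine $i$ independently draws
$x_i$ uniformly from $(0,1]$. Its \emph{thresholds} are the numbers $c^{\ell+x_i}$ for
$\ell\in\mathbb Z$, and they divide the sizes into \emph{intervals}
$(c^{\ell+x_i},c^{\ell+1+x_i}]$. A new job is offered to machines $1,2,\dots$ in turn. A
machine accepts the job if it lies in a higher interval than all jobs that the machine has
accepted so far, and passes it on otherwise. A job passed on by machine $n$ is dropped.
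(Placing it on any machine instead would change no later decision and could only help.)

\begin{definition}
Let $W$ be the inverse of $x\mapsto xe^x$ on $[0,\infty)$, and put
\[
\rho=\frac{c-1}{c\ln c},\qquad
\beta=\frac{c\ln c}{c-1}-1,\qquad
h=1-\frac1\beta\,W\!\left(\frac{\beta e^\beta}{c}\right).
\]
\end{definition}

Since $\beta>0$ and $0<W(\beta e^\beta/c)<W(\beta e^\beta)=\beta$, we have $0<h<1$. The
definition of $W$ gives $\beta(1-h)e^{\beta(1-h)}=\beta e^\beta/c$, that is,
\begin{equation}\label{eq:h}
c(1-h)=e^{\beta h}.
\end{equation}

\begin{theorem}\label{thm:main}
For every $c>1$, the algorithm achieves the ratio $\alpha=\min(\rho,h)$.
For $c=3.55829$ this ratio is at least $0.5664$.
\end{theorem}

\subsection{Analysis Outline}

We show that the first $k$ machines hold, in expectation, an $\alpha$ fraction of the total
size of the $k$ largest jobs. Summation by parts then accounts for the speeds.

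The proof is an induction on $k$. Let $M$ be the largest size in $S$, let $T$ be the total size
of all jobs accepted by machine~1, and let $A=A_1$. Removing this machine and its jobs lowers
the benchmark by at most $\max(M,\E[T])$ in expectation (Lemma~\ref{lem:loss}). The machine
pays for an $\alpha$ fraction of this loss, because $\E[A]\ge\rho M$ (Lemma~\ref{lem:max}) and
$\E[A]\ge h\,\E[T]$ (Lemma~\ref{lem:total}).

\subsection{Analysis Details}

Fix a nonempty sequence $S$ and consider machine~1, with $M$, $T$ and $A$ as above. Let $S'$ be
the sequence of jobs that it passes on. The highest interval seen so far always contains an
accepted job. Hence the machine accepts a job exactly when that job lies in a higher interval
than \emph{all} earlier jobs, accepted or not.

The \emph{pivot} $u$ is the first job of $S$ that is larger than $M/c$. It does not depend on
$x_1$. Let $Y$ be the unique threshold of machine~1 in $[M/c,M)$. Then $\log_c(M/Y)$ is uniform
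on $(0,1]$, so $Y$ has density $1/(y\ln c)$ on $[M/c,M)$.

\begin{claim}\label{clm:pivot}
The job $A$ is the first job larger than $Y$. If $Y<u$, then $A$ is the pivot and nothing is
accepted after it. If $Y\ge u$, then $A$ is the only job accepted after the pivot.
\end{claim}

\begin{proof}
All jobs larger than $Y$ lie in the interval $(Y,cY]$, so the machine accepts the first of them
and nothing later. Jobs before the pivot have size at most $M/c\le Y$. Thus $A$ is the pivot if
$Y<u$, and comes after the pivot if $Y\ge u$. In the latter case the pivot lies in $(Y/c,Y]$,
and the jobs between the pivot and $A$ have size at most $Y$, so they are passed on.
\end{proof}

\begin{lemma}\label{lem:loss}
For every $k\ge1$, we have $\Top_k(S)-\E[\Top_{k-1}(S')]\le\max(M,\E[T])$.
\end{lemma}

\begin{proof}
Fix a set $G$ of $k$ largest jobs, breaking ties arbitrarily. If there are fewer than $k$ jobs,
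let $G$ contain them all.

\textbf{Case 1:} $u\in G$. The job $A$ is the pivot or is strictly larger, so $A\in G$. Hence
at most $k-1$ members of $G$ are passed on, and their total size is at least $\Top_k(S)-T$.

\textbf{Case 2:} $u\notin G$. Jobs before the pivot are strictly smaller than it, so they are
not in $G$ either. By Claim~\ref{clm:pivot}, the machine therefore accepts at most one member
of $G$. Delete that member from $G$, or an arbitrary member if none is accepted. This leaves at
most $k-1$ jobs of $S'$, of total size at least $\Top_k(S)-M$.

Which case applies does not depend on $x_1$, so the lemma follows by taking expectations.
\end{proof}

\begin{lemma}\label{lem:max}
$\E[A]\ge\rho M$.
\end{lemma}

\begin{proof}
We have $A>Y$ and $\E[Y]=(M-M/c)/\ln c=\rho M$.
\end{proof}

\begin{lemma}\label{lem:total}
$\E[A]\ge h\,\E[T]$.
\end{lemma}

\begin{proof}
The distribution of the set of thresholds is invariant under scaling, so we may assume $u=1$.
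Then $1\le M<c$.

Consider a job $w$, and let $p$ be the largest size before it, with $p=0$ for the first job.
If $w\le p$, the job is never accepted. Otherwise it is accepted when $[p,w)$ contains a
threshold, which has probability $q=\min(1,\log_c(w/p))$, where $q=1$ if $p=0$. Since
$t\mapsto c^{-t}$ is convex, it lies below its chord on $[0,1]$. Therefore
\[
\frac pw\le c^{-q}\le 1-\frac{c-1}{c}\,q,
\qquad\text{and so}\qquad
qw\le\frac{c}{c-1}\,(w-p).
\]
Sum this over the jobs with $w>p$, up to and including the pivot. The differences $w-p$
telescope to $u=1$, so these jobs contribute at most $c/(c-1)$ to $\E[T]$.

Let $B$ be the expected size accepted after the pivot. By Claim~\ref{clm:pivot},
\[
B=\E[A\cdot\mathbf 1_{Y\ge1}]\ge\E[Y\cdot\mathbf 1_{Y\ge1}]=\frac{M-1}{\ln c}.
\]
When $Y<1$ we have $A=1$, and this has probability $1-\log_cM$. Thus
\begin{equation}\label{eq:AT}
\E[A]=1-\log_cM+B,\qquad \E[T]\le\frac{c}{c-1}+B.
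\end{equation}
Put $z=(1-h)M$. Using $h<1$, and then $\ln c-\beta h=-\ln(1-h)$ from~\eqref{eq:h}, we get
\begin{equation}\label{eq:z}
\begin{aligned}
\bigl(\E[A]-h\,\E[T]\bigr)\ln c
&\ge \ln c-\ln M-h(\beta+1)+(1-h)(M-1)\\
&= z-1-\ln z\ \ge\ 0,
\end{aligned}
\end{equation}
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove by induction on $k$ that, on every instance with at least $k$ machines,
\begin{equation}\label{eq:prefix}
\E[A_1+\dots+A_k]\ge\alpha\Top_k(S).
\end{equation}
This is trivial if $k=0$ or $S$ is empty. Otherwise, condition on $x_1$. This fixes $S'$, and
machines $2,\dots,k$ run the same algorithm on $S'$ with independent randomness. By the
induction hypothesis and Lemmas~\ref{lem:max}, \ref{lem:total} and~\ref{lem:loss},
\[
\E[A_1]+\E[A_2+\dots+A_k]
\ge\alpha\max(M,\E[T])+\alpha\,\E[\Top_{k-1}(S')]
\ge\alpha\Top_k(S).
\]

Now let $b_i$ be the largest size on machine $i$ in an optimal assignment, or $0$ if there is
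none. Then $b_1+\dots+b_k\le\Top_k(S)$, so~\eqref{eq:prefix} gives
\[
\E[\ALG]=\sum_{k=1}^n(s_k-s_{k+1})\,\E[A_1+\dots+A_k]
\ge\alpha\sum_{k=1}^n(s_k-s_{k+1})(b_1+\dots+b_k)=\alpha\,\OPT.
\]

For $c=3.55829$ we have $\rho=0.56643\ldots$ and $\beta=0.76542\ldots$. The function
$c(1-t)-e^{\beta t}$ is decreasing in $t$ and vanishes at $t=h$. At $t=0.5664$ it equals
$1.54287\ldots-1.54270\ldots>0$. Hence $h>0.5664$ as well.
\end{proof}

\section{Upper bound for the randomized algorithm}\label{sec:tight}

Each term of $\min(\rho,h)$ is forced by a family of instances. One fast machine forces $\rho$.
To force $h$, we use identical machines and make many of them approach equality in
Lemma~\ref{lem:total} at once.

\begin{theorem}\label{thm:tight}
For every $c>1$, the algorithm achieves no ratio larger than $\min(\rho,h)$.
\end{theorem}

\begin{proof}
Both instances have as many machines as jobs, so no job is dropped. Let $N$ be a large integer.

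\textbf{The bound $\rho$.} Machine~1 has speed $1$ and the others have speed $0$ (or a
negligible positive speed). The jobs are $c^{j/N}$ for $j=0,\dots,N$, in this order. Then
$\OPT=M=c$, and $A\le c^{1/N}Y$ by Claim~\ref{clm:pivot}. Hence
$\E[\ALG]\le c^{1/N}\rho\,\OPT$, and we let $N\to\infty$.

\textbf{The bound $h$.} All speeds are $1$, so $\OPT$ is the total size of the jobs. Put
$M=1/(1-h)$ and $\mu=\log_cM$. By~\eqref{eq:h}, $1<M<c$. The first phase consists of $N$ copies
of each of the sizes $c^{-N},c^{-N+1},\dots,1$, in increasing order. The $i$th copy of each size
goes to machine $i$, so the first $N$ machines end this phase with a largest job of size $1$.
The second phase consists of the jobs $c^{j/N}$ for $j=1,\dots,\lfloor\mu N\rfloor$, in this
order. Their total size $P$ satisfies $P/N\to\int_0^\mu c^t\,dt=(M-1)/\ln c$.

Each machine $i\le N$ has exactly one threshold $Y_i$ in $[1,c)$, so it accepts at most one job
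of the second phase. Let $Z_j$ be the number of $i\le N$ with $Y_i<c^{j/N}$, and let $D$ be the
number of second-phase jobs that pass all of the first $N$ machines. If $c^{j/N}$ is the last
such job, then each of the $Z_j$ machines has already accepted a second-phase job, so
$D\le j-Z_j$. In all cases,
\[
\frac DN\le\max_{0\le j\le N}\left|\frac jN-\frac{Z_j}N\right|.
\]
The variables $\log_cY_i$ are independent and uniform on $[0,1)$. By the Glivenko--Cantelli
theorem, their empirical distribution function converges to the uniform one, uniformly and
almost surely. Since $D/N\le1$, it follows that $\E[D]/N\to0$.

A second-phase job $w$ adds $w-1$ to $\ALG$ if one of the first $N$ machines accepts it, and at
most $w$ otherwise. Thus $\ALG\le N+P-\lfloor\mu N\rfloor+D$. With $B=(M-1)/\ln c$, we obtain
\[
\limsup_{N\to\infty}\frac{\E[\ALG]}{N}\le1-\log_cM+B,
\qquad
\lim_{N\to\infty}\frac{\OPT}{N}=\frac{c}{c-1}+B.
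\]
These are the two expressions in~\eqref{eq:AT}. Here $z=(1-h)M=1$, so the calculation
in~\eqref{eq:z} shows that their ratio is exactly $h$.
\end{proof}

\end{document}
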